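# Unitarity bound on the reflection explanation of charmoniumlike structures $Z_c(3885)$ and $Z_c(4025)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The structures $Z_c(3885)$ and $Z_c(4025)$ have been explained as reflections of an off-shell $D_1(2420)$, with the strength of the reflection left free. We show that this strength is limited by the measured $R$ ratio, through a sum rule that holds for any number of interfering vector states. For a point-like production vertex and the $D$-wave decay of $D_1(2420)$, the reflection contributes at most 3.5 pb to $e^+e^-\to(D^*\bar D^*)^0\pi^0$, averaged over 4.226–4.258 GeV. The $Z_c(4025)$ signal is $55\pm10$ pb. Form factors with a 1 GeV cutoff relax the limit to 10–20 pb. A universal reflection origin of the two structures is thus excluded for these vertices, while the rate of $Z_c(3885)$ alone still allows a reflection.

***Introduction.***—Many charmoniumlike $XYZ$ structures have been reported since 2003 (see Ref. [1] for reviews). The charged ones attract special attention, because a charged state with hidden charm needs at least four quarks. A peak need not be a state, however, so each conventional explanation has to be tested.

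BESIII observed $Z_c(3885)$ in $e^+e^-\to D\bar D^*\pi$ [2–4] and $Z_c(4025)$ in $e^+e^-\to D^*\bar D^*\pi$ [5,6]. Martínez Torres *et al.* noted that a $D$-wave background can imitate the second peak [7]. Wang, Chen, Liu and Matsuki then fitted both peaks as reflections of $D_1(2420)$, produced below threshold through $Y(4220)\to D^{(*)}\bar D_1$ [8]. Their mechanism was extended to other structures [9], most recently to $X(3790)$ [10]. The fits of Refs. [8,10] test line shapes and leave the normalization free.

The evidence on the other side comes from specific amplitude models. BESIII argued against a reflection origin of $Z_c(3885)$ from an angular asymmetry [2,3], an argument disputed in Ref. [8]. Coupled-channel analyses describe the data with $Z_c$ poles [11]. A partial wave analysis near 4.4 GeV finds a $J^P=1^+$ pole at the $D^*\bar D^*$ threshold [12]. These quantum numbers alone do not settle the question, since the reflection also leaves $D^*\bar D^*$ in a $1^+$ state, as we will see.

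In this work we ask how large a reflection can be. For one isolated state, the answer follows from Weinberg's compositeness argument [13]. That idea underlies the molecular treatment of $Y\to D\bar D_1\to D\bar D^*\pi$ [14], and it can be combined with a limit on $\Gamma_{ee}$ from $R$ [15]. Near 4.23 GeV, however, several vector states and a continuum interfere. We derive a bound that needs no resonance model. Its mathematical core is Kato's smoothness estimate [16], and it uses positivity as the dispersive bounds on form factors do [17]. To our knowledge, no production-independent limit on a reflection has been given before.

***A general bound on $e^+e^-\to D^{(*)}\bar D_1(2420)\to D^{(*)}\bar D^*\pi$.***—Let $H$ be any self-adjoint, time-reversal invariant Hamiltonian for the hidden-charm $1^{--}$ sector that contains the $D^{(*)}\bar D_1$ channel. It may include arbitrary charmonia, other channels and rescattering. We write $E=\sqrt s$, and denote the charm part of the $R$ ratio by $R_c(E)$.

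The photon creates a state $|j\rangle$ through the dipole operator $\mathbf d$ of the charm current. The current $i[H,\mathbf d]$ has spectral density proportional to $E^2R_c$, so we can normalize

$$2\pi\langle j|\delta(E-H)|j\rangle=R_c(E). \tag{1}$$

With this normalization, the flux of the outgoing wave $(E-H+i0)^{-1}|j\rangle$ into a final state is the contribution of that state to $R$.

Let $\psi_E(k)$ be the component of this wave in the isoscalar $S$-wave $D^{(*)}\bar D_1$ channel, with relative momentum $k$. The reflection is the part of the amplitude whose last interaction is $D_1\to D^*\pi$. Its rate is

$$R_{\rm refl}(E)=c\int d^3k\,|\psi_E(k)|^2\,\Gamma(W). \tag{2}$$

Here $\Gamma(W)$ is the $D_1$ partial width at $D^*\pi$ mass $W$. The factor $c$ accounts for the interference of the two charge-conjugate chains, and equals 1 for $D\bar D^*\pi$.

For a fixed, real, normalized wave function $\chi(k)$, define

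$$G(E)=\langle\chi|\psi_E\rangle,\qquad \Gamma_\chi(E)=\frac{R_{\rm refl}(E)}{|G(E)|^2}. \tag{3}$$

The production strength cancels in $\Gamma_\chi$, which depends only on the shape of $\psi_E$ and on the $D_1$ decay.

Take an energy interval $I$ inside a larger interval $K$ on which $R_c\le R_K$. Our main result is the sum rule

$$\boxed{\int_I\frac{R_{\rm refl}(E)}{\Gamma_\chi(E)}\,dE\;\le\;C\equiv\pi R_K+\frac1{2\pi}\int_I dE\int_{E'\notin K}\frac{R_c(E')\,dE'}{(E-E')^2}.} \tag{4}$$

To prove it, put $h(E)=\langle\chi|\delta(E-H)|j\rangle$ and $\rho(E)=\langle\chi|\delta(E-H)|\chi\rangle$. Time reversal makes $h$ real, up to a constant phase. The spectral representation, the Cauchy–Schwarz inequality and completeness give

$$G(E)=\int\frac{h(E')\,dE'}{E-E'+i0},\qquad h^2\le\frac{\rho R_c}{2\pi},\qquad\int\rho\,dE=1. \tag{5}$$

Split $G=G_{\rm in}+G_{\rm out}$ according to whether $E'$ lies in $K$, and let $w=\int_K\rho\,dE$.

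The imaginary part of $G_{\rm in}$ is $-\pi h$ on $K$ and zero elsewhere. Its real part is the Hilbert transform of this function, and so has the same $L^2$ norm. Hence

$$\int_I|G_{\rm in}|^2dE\le2\pi^2\int_Kh^2dE\le w\,\pi R_K. \tag{6}$$

For $E\in I$, the denominator in $G_{\rm out}$ does not vanish. The Cauchy–Schwarz inequality then gives

$$\int_I|G_{\rm out}|^2dE\le(1-w)(C-\pi R_K). \tag{7}$$

By the triangle inequality,

$$\int_I|G|^2dE\le\Big[\sqrt{w\,\pi R_K}+\sqrt{(1-w)(C-\pi R_K)}\Big]^2\le C,$$

which is Eq. (4).

The coefficient $\pi$ cannot be lowered in general. For a single continuum with constant $R_c$, every step becomes an equality as $I$ and $K$ grow to the whole axis. A lone Breit–Wigner state that coincides with $\chi$ reaches half of the bound.

We now evaluate $C$. We take $I=[4226.3,\,4258.0]$ MeV, whose ends are the two BESIII energies, and $K=[4210,\,4390]$ MeV. The largest BES value of $R$ is 3.62 inside $K$ and 4.65 overall [18]. Subtracting $R_{uds}\simeq2.15$, we use $R_K=1.5$, and $R_c\le2.6$ in the rest of the continuum. The $J/\psi$ and $\psi(2S)$ each carry $\int R_c\,dE=9\pi\Gamma_{ee}/2\alpha^2$, and together add 0.02 to $C$. Thus

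$$C\le1.5\pi+\frac{2.6}{2\pi}\left(\ln\frac{48.0}{16.3}+\ln\frac{163.7}{132.0}\right)+0.02<5.3. \tag{8}$$

***An analysis of $Z_c(4025)$ and $Z_c(3885)$.***—We first study $(D^*\bar D^*)^0\pi^0$, where the signal is measured at both ends of $I$. The inputs are $m_*=2008.6$ MeV for $D^*$, $m_\pi=135.0$ MeV, and $m_1=2422.1$ MeV and $\Gamma_1=31.3$ MeV for $D_1(2420)$ [19]. The charmed mesons are treated nonrelativistically. Define

$$B=m_1+m_*-E,\qquad Q=E-2m_*-m_\pi,\qquad W=W_0-T,$$

where $W_0=E-m_*$ and $T=k^2/2\mu$. Here $\mu\simeq1.06$ GeV is the reduced mass of the spectator and the $D^*\pi$ pair. The physical region is $0\le T\le Q$, which corresponds to $k\le0.474$ GeV on $I$.

The reflection hypothesis is

$$\psi_E(k)=\frac{F(E)\,v(k)}{B+T},\qquad \Gamma(W)=\frac{\Gamma_1}{3}\left(\frac q{q_0}\right)^5\frac{m_1^2}{W^2}. \tag{9}$$

The production amplitude $F(E)$ is an arbitrary complex function, and $v(k)$ is a vertex form factor. Reference [8] takes a Breit–Wigner $F$ and $v=1$. The width in the propagator is neglected, since $B>170$ MeV.

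In Eq. (9), $q$ is the pion momentum in the $D^*\pi$ frame, $q_0=357.3$ MeV is its on-shell value, and $1/3$ is the $\pi^0$ isospin factor. The coupling is fixed at tree level by assigning the entire width to the $D$-wave $D^*\pi$ decay. Other decay modes would lower the bound.

Let $i$ be the photon polarization index and $j,l$ those of $D^*$ and $\bar D^*$. Charge conjugation makes the amplitude odd under exchange of the two mesons:

$$\mathcal M_{ijl}=\varepsilon_{ijm}A_1^{ml}-\varepsilon_{ilm}A_2^{mj}+S\,\varepsilon_{ijl},\qquad A_n^{ml}\propto\psi_E(k_n)\,(3q_n^mq_n^l-q_n^2\delta^{ml}). \tag{10}$$

The label $n=1,2$ denotes the two chains. The $S$-wave amplitude $S$ is any function of the Dalitz variables. At leading order it covers the background of Ref. [8], the broad $D_1(2430)$, and a $1^+$ pole produced in an $S$ wave.

Averaging over the orientation of the event amounts to summing over $i$. Since $A_n$ is symmetric and traceless,

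$$\sum_{ijl}|\mathcal M_{ijl}|^2=|A_1|^2+|A_2|^2+|A_1-A_2|^2+6|S|^2, \tag{11}$$

where $|A|^2={\rm tr}\,AA^\dagger$. There is no cross term with $S$. **Interference with such a background cannot enhance the $D$-wave reflection in the mass spectrum.** Also, $A_1=A_2$ in the absence of recoil. The pair is then in an $S$ wave with an antisymmetric spin state, which is the $1^+$ configuration mentioned above.

Dividing the reflection terms of Eq. (11) by the incoherent sum $2|A_1|^2+2|A_2|^2$, both integrated over phase space $d\Phi$, gives

$$c=\frac12+\frac{\int d\Phi\,|A_1-A_2|^2}{4\int d\Phi\,|A_1|^2}. \tag{12}$$

Because ${\rm tr}\,A_1A_2^\dagger=|A_1||A_2|P_2(\hat{\mathbf q}_1\cdot\hat{\mathbf q}_2)$ and $P_2\ge-1/2$, we always have $c\le5/4$.

A recoil expansion gives a tighter value. Let $\mathbf p$ be the $D^*\bar D^*$ relative momentum and $\omega$ the pion energy. At lowest order, $\mathbf q_{1,2}=\mathbf q\pm\omega\mathbf p/m_*$, $p^2=m_*T$ and $\omega=m_\pi+Q-T$. Expanding $A_1-A_2$ and averaging over directions gives

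$$c=\frac12+\frac1{3m_*}\left\langle\frac{\omega^2T}{q^2}\big[6+(2+\epsilon)^2\big]\right\rangle,\qquad \epsilon=\frac{q^2}{\omega}\left(\frac1{B+T}-\frac{d\ln v}{dT}\right). \tag{13}$$

The two terms in the square bracket come from the angular and radial gradients of $A$. For all vertices used below, $0\le\epsilon<1.35$. With $x=T/Q$,

$$\frac{\omega^2T}{q^2}=\frac{\omega^2}{\omega+m_\pi}\,\frac{x}{1-x}\le(155\ {\rm MeV})\,\frac{x}{1-x}.$$

The weight in the average is $x^{1/2}(1-x)^{5/2}$ times a decreasing function, so $\langle x/(1-x)\rangle\le3/5$. Hence $c\le0.77$ to first order in $1/m_*$. We use $c=0.8$.

Next we choose $\chi\propto v(k)/(B_0+T)$, with $B_0$ the value of $B$ at the center of $I$. The ratio $(B_0+T)/(B+T)$ lies between 1 and $B_0/B$. By the Kantorovich inequality, the squared overlap $\eta$ of $\chi$ with the normalized $\psi_E$ obeys $\eta\ge4BB_0/(B+B_0)^2>0.998$. Equation (3) becomes

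$$\Gamma_\chi=\frac{c}{\eta P}\int_0^Q v^2\,\Gamma(W)\,d\nu,\qquad P=\int_0^\infty v^2d\nu,\qquad d\nu=\frac2\pi\frac{\sqrt{BT}\,dT}{(B+T)^2}. \tag{14}$$

For $v=1$ we have $P=1$. For sharp and Gaussian cutoffs,

$$\begin{aligned}v=\theta(\Lambda-k):&\quad P=\frac2\pi\Big[\arctan z-\frac z{1+z^2}\Big],&&z^2=\frac{\Lambda^2}{2\mu B},\\ v=e^{-k^2/\Lambda^2}:&\quad P=(1+2a^2)e^{a^2}{\rm erfc}\,a-\frac{2a}{\sqrt\pi},&&a^2=\frac{4\mu B}{\Lambda^2}.\end{aligned} \tag{15}$$

With the sharp cutoff, $\chi$ vanishes above $\Lambda$. The resulting bound therefore holds whatever the true wave function does at $k>\Lambda$.

To bound the remaining integral, note that $q^{2n}W^{-2}(W-m_*-m_\pi)^{-n}$ has logarithmic derivative

$$n\left[\frac1{W-m_*+m_\pi}+\frac1{W+m_*+m_\pi}+\frac1{W+m_*-m_\pi}-\frac2W\right]-\frac2W .$$

In our range the bracket exceeds $2.2\ {\rm GeV}^{-1}$ and $2/W<0.94\ {\rm GeV}^{-1}$, so the derivative is positive for $n\ge1/2$. In particular, $\Gamma(W)\le\Gamma(W_0)(1-x)^{5/2}$.

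The integrals $\kappa_n=\int_0^Q(1-x)^n d\nu$ follow from

$$\int_0^1\frac{\sqrt{x(1-x)}}{x+b}\,dx=\pi\Big[b+\tfrac12-\sqrt{b(1+b)}\Big],\qquad b=\frac BQ,$$

by differentiating in $b$ and using $1-x=(1+b)-(x+b)$. With $y=\sqrt{B/(B+Q)}$, they are

$$\kappa_{1/2}=\frac{(1-y)^{3/2}}{(1+y)^{1/2}},\qquad\kappa_{3/2}=\frac{\kappa_{1/2}}{1+y},\qquad\kappa_{5/2}=\frac{(4+y)\,\kappa_{1/2}}{4(1+y)^2}. \tag{16}$$

Since $v\le1$, we obtain

$$\Gamma_\chi\le\hat\Gamma\equiv\frac{c\,\Gamma(W_0)\,\kappa_{5/2}}{\eta P}. \tag{17}$$

Table I shows that $\hat\Gamma$ is only 2–11 keV for a point-like vertex. The centrifugal factor that shapes the reflection into a peak also makes it very weak.

**TABLE I.** Ingredients of Eq. (17) at the ends and the center of $I$.

| $E$ (MeV) | 4226.3 | 4242.15 | 4258.0 |
|---|---|---|---|
| $B$ (MeV) | 204.4 | 188.55 | 172.7 |
| $Q$ (MeV) | 74.1 | 89.95 | 105.8 |
| $q(W_0)$ (MeV) | 152.1 | 170.8 | 188.6 |
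| $\Gamma(W_0)$ (keV) | 174 | 306 | 496 |
| $\kappa_{5/2}$ | 0.01402 | 0.02005 | 0.02745 |
| $c\,\Gamma(W_0)\kappa_{5/2}$ (keV) | 1.95 | 4.91 | 10.9 |
| $P$, sharp, $\Lambda=1$ GeV | 0.337 | 0.354 | 0.372 |
| $P$, Gaussian, $\Lambda=1$ GeV | 0.172 | 0.182 | 0.194 |
| $P$, sharp, $\Lambda=0.474$ GeV | 0.095 | 0.104 | 0.114 |

The decay vertex printed in Ref. [8] needs separate treatment, because it is not a pure $D$ wave. It is $3p_\pi^\alpha p_\pi^\lambda-g^{\alpha\lambda}p_\pi^2$, which for a heavy $D^*$ reduces to

$$3q^mq^l+m_\pi^2\delta^{ml}=(3q^mq^l-q^2\delta^{ml})+\omega^2\delta^{ml}. \tag{18}$$

Its on-shell $S$-wave share is $\omega_0^4/(\omega_0^4+2q_0^4)\simeq0.4$, where $\omega_0$ is the on-shell pion energy.

For this part, $(q/q_0)^5$ in Eq. (9) is replaced by $(q/q_0)(\omega/\omega_0)^4$, and $c\le2$. Expanding $\omega^4=(m_\pi^2+q^2)^2$ and using Eq. (16) bounds the integral in Eq. (14) by 9.7, 18.6 and 33.7 keV at the three energies. The two waves add incoherently by Eq. (11), giving $\hat\Gamma=8.9$, 17.9 and 33.5 keV. The $S$-wave part can interfere with the background, so for this vertex we bound only the squared $D_1$ amplitude.

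We can now compare with the data. Let $\bar\sigma$ be a cross section averaged over $I$ with weight $1/\hat\Gamma$. Since $4\pi\alpha^2/3s\le4.87$ nb on $I$, Eqs. (4) and (8) give

$$\bar\sigma_{\rm refl}\le\frac{25.8\ {\rm nb}}{\int_I dE/\hat\Gamma}. \tag{19}$$

Simpson's rule on the three energies of Table I gives the limits in Table II, which are rounded upward.

The measured $Z_c(4025)^0$ cross sections are $61.6\pm8.2\pm9.0$ pb at the lower end of $I$ and $43.4\pm8.0\pm5.4$ pb at the upper end [6]. The charged signal at the upper end is $89\pm19$ pb [5], twice the neutral one as isospin requires. We interpolate linearly, since the energy scan of $D^{*0}D^{*-}\pi^+$ shows only broad structures here [20]. With fully correlated systematic errors, each of our weights gives

$$\bar\sigma_{\rm signal}=55\pm10\ {\rm pb}. \tag{20}$$

**TABLE II.** Limits on the $D_1(2420)$ reflection in $(D^*\bar D^*)^0\pi^0$. The third column holds for any $F(E)$ and is to be compared with Eq. (20). The last column is the minimum required by Eq. (21) if $Y(4220)$ is the only source.

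| Production vertex; decay vertex | $\int_I dE/\hat\Gamma$ | $\bar\sigma_{\rm refl}$ (pb) | $X\Gamma_{ee}$ (keV) |
|---|---|---|---|
| Point-like; $D$ wave | 7500 | $\le3.5$ | 95 |
| Constant up to 1 GeV; $D$ wave | 2610 | $\le10$ | 32 |
| Gaussian, $\Lambda=1$ GeV; $D$ wave | 1340 | $\le20$ | 16 |
| Constant up to 0.474 GeV; $D$ wave | 760 | $\le35$ | 9 |
| Point-like; Eq. (18), as in Ref. [8] | 1930 | $\le14$ | 21 |

The point-like $D$-wave reflection can supply at most about 6% of the signal, and falls $5\sigma$ short of it. The 1 GeV cutoffs allow at most 18% and 36%. The fourth row assumes nothing about momenta outside the observed region, and falls $2\sigma$ short.

The discrepancy is much larger if only $Y(4220)$ feeds the reflection, as in Ref. [8]. For one Breit–Wigner state, Eqs. (1) and (3) give

$$R_{\rm refl}=\frac{9\Gamma_{ee}}{4\alpha^2}\,\frac{X\,\Gamma_\chi}{(E-M_Y)^2+\Gamma_Y^2/4},\qquad X=|\langle\chi|Y\rangle|^2\le1. \tag{21}$$

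With $M_Y=4222$ MeV and $\Gamma_Y=49$ MeV [19], the central value of the signal at 4226.3 MeV requires the values in the last column of Table II. No interpolation is involved. Every entry exceeds the electronic width of the $J/\psi$.

A peak height $9\Gamma_{ee}/\alpha^2\Gamma_Y\le1.5$ in $R_c$ allows only $\Gamma_{ee}\le0.44$ keV. The reflection of Ref. [8] is thus too weak by a factor of about 50, and every row fails by at least a factor of 20.

Equation (4) is exact, but the numerical limits depend on Eq. (9) and on the absence of unresolved narrow structures in $R$ and in the signal. Two further choices can be relaxed:

- Using $c=5/4$, which avoids the recoil expansion, raises the $D$-wave limits by a factor 1.56.
- A Blatt–Weisskopf factor of radius $r=3\ {\rm GeV}^{-1}$ in the decay raises them by at most $1+(q_0r)^2/3+(q_0r)^4/9=1.53$.

With both changes, the first two rows remain about $3\sigma$ or more below the signal. The third and fourth rows no longer exclude a general $F(E)$. Production through $Y(4220)$ alone still fails in every row, by a factor of at least 8.

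The situation for $Z_c(3885)$ is different, because the $D\bar D_1$ threshold is close. At 4226.3 MeV we have $B=63$ MeV, $\Gamma(W_0)=4.5$ MeV, $\kappa_{5/2}=0.16$ and $c=1$, so $\hat\Gamma\simeq0.73$ MeV for a point-like vertex. The measured 77 pb [4] then requires only $X\Gamma_{ee}\gtrsim0.3$ keV. This is allowed, although it needs a large $D\bar D_1$ component in $Y(4220)$.

The amplitude of Ref. [8] can instead be tested with the angle $\theta_\pi$ between the pion and the beam, whose sensitivity to the $D_1$ was studied in Ref. [14]. Neglecting recoil, that amplitude is

$$\mathcal M^{il}=\beta\,\delta^{il}+\psi\,(3q^iq^l+m_\pi^2\delta^{il}),$$

where $\beta$ is the background. Put $e(t)=|\beta+t\psi|^2-|\beta|^2$. Summing over transverse photons, the excess above the background is

$$e(m_\pi^2)\,(1+\cos^2\theta_\pi)+e(3q^2+m_\pi^2)\,\sin^2\theta_\pi . \tag{22}$$

The function $e$ is convex and $e(0)=0$. For any complex $\beta$, therefore,

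$$e(m_\pi^2)\le\frac{m_\pi^2}{3q^2+m_\pi^2}\;e(3q^2+m_\pi^2). \tag{23}$$

In the peak region $q\gtrsim0.25$ GeV, so the prefactor is below 0.1. Any peak is then more than five times weaker along the beam than perpendicular to it, and is close to $\sin^2\theta_\pi$.

For its two tag modes, BESIII finds $\chi^2/{\rm ndf}=103.1/9$ and $104.9/9$ for $\sin^2\theta_\pi$, against $16.5/9$ and $12.8/9$ for a flat distribution [3]. The printed amplitude is thus strongly disfavored for $Z_c(3885)$ as well. A pure $D$-wave reflection gives the milder $5-3\cos^2\theta_\pi$, which we do not exclude.

***Summary.***—We have derived a sum rule, Eq. (4), that limits the reflection of an off-shell charmed meson in terms of its decay width and the inclusive $R$ ratio. It holds for any resonance content of the $e^+e^-$ channel.

Applied to $D_1(2420)$, it shows that the $D$-wave reflection supplies at most about 6% of the $Z_c(4025)$ signal for a point-like vertex, and 18–36% for 1 GeV cutoffs. Interference with an $S$-wave background cannot make up the difference. Production through $Y(4220)$ alone fails for every vertex considered. The two $Z_c$ structures therefore do not share the reflection origin proposed in Ref. [8].

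This result does not by itself establish a $Z_c(4025)$ pole, and it leaves room for a sizable $D$-wave reflection under $Z_c(3885)$. Extracting the $Z_c(4025)$ yield from the existing BESIII samples at 4.236 and 4.244 GeV would check our interpolation. The same sum rule can test the off-shell explanation of $X(3790)$ [10] once that signal is measured over a range of energies.
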